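\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,booktabs,hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pone}{\mathbb{P}^{1}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfc}{\mathfrak{c}}
\newcommand{\ns}{\mathrm{ns}}
\newcommand{\spc}{\mathrm{sp}}
\newcommand{\bor}{\mathrm{b}}
\newcommand{\LL}{\mathrm{L}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Log}{Log}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
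\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{$7$-adic Galois representations of elliptic curves over quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K=\Q(\zeta_7)^+$, and let $L\neq\Q(\sqrt{-7})$ be an imaginary quadratic field with $7\nmid h(KL)/h(L)$. We prove that every non-CM elliptic curve over $L$ has, after at most one $7$-isogeny, a $7$-adic Galois image equal to the full preimage of its image modulo $7$. Over $\Q$ this was recently completed by Arango-Pi\~neros and Zureick-Brown. We also extend their results on a superelliptic equation and on two modular curves of genus $9$ to number fields satisfying a condition on $K_2$, among them infinitely many real quadratic fields. The main step is to find the quadratic points on $49$ twists of the Fermat septic, by a descent and a $7$-adic Chabauty argument that can be checked by hand. We show that the Diophantine statement is false for infinitely many quadratic fields.
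\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Mazur's Program B \cite{Maz} asks for the possible Galois images of elliptic curves over a given number field. For the field $\Q$ and the prime $7$ the answer is now known. Curves with a $7$-isogeny were treated by Greenberg, Rubin, Silverberg and Stoll \cite{GRSS}. Rouse, Sutherland and Zureick-Brown \cite{RSZB} reduced the rest to three modular curves of level $49$, and Furio and Lombardo \cite{FL} settled the first of them, $X_{\ns}^+(49)$. The other two, $X_{\ns}^\sharp(49)$ and $X_{\spc}^\sharp(49)$, were settled by Arango-Pi\~neros and Zureick-Brown \cite{AZB}; see \cite{Ngu} and \cite[Remark 1.1]{AZB} for other proofs. All the groups in the resulting list have level dividing $7$ (\cite[Corollary 3]{AZB}, \cite[Table 3]{RSZB}). That is,
\begin{equation}\label{eq:overQ}
\rho_{E,7^\infty}(\Gal_\Q)\supseteq\Gamma:=I+7M_2(\Z_7)\quad\text{for every non-CM } E/\Q .
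\end{equation}

Later progress, such as Jaswal's work on the prime $11$ \cite{Jas}, also concerns $\Q$. There are results on quadratic points of Cartan curves of prime level \cite{MR}, but we know of no analogue of \eqref{eq:overQ} over another number field. In this paper we prove one over the imaginary quadratic fields that satisfy a Kummer-type regularity condition at $7$.

\subsection*{The Diophantine statement}
Let $K=\Q(\zeta_7)^+$ and
\[
F(x,y)=x^3-4x^2y+3xy^2+y^3,\qquad f(t)=F(t,1).
\]
For a number field $L$ not containing $K$, let $\calU(L)$ be the set of $t=(x:y)\in\Pone(L)$ such that
\begin{equation}\label{eq:super}
F(x,y)\cdot(x\OO_L+y\OO_L)^{-3}=\mathfrak k\,\mathfrak w^7
\end{equation}
for ideals $\mathfrak k,\mathfrak w$ with $\mathfrak k$ supported above $7$. When $7$ is unramified in $L$, let $\calU_7(L)$ be the subset on which $7$ divides the ideal \eqref{eq:super}. Since $F\equiv(x+y)^3\pmod 7$, this means that $t\equiv-1$ modulo every prime above $7$. In this language, \cite[Theorem 1]{AZB} says that $\calU_7(\Q)=\{-1,4/3,5/2\}$.

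We consider two hypotheses on $L$, where $h$ denotes the class number.
\begin{itemize}
\item[(I)] $L\ne\Q(\sqrt{-7})$ is imaginary quadratic, and $7\nmid h(KL)/h(L)$.
\item[(U)] $7$ is unramified in $L$ and $7\nmid\#K_2(\OO_L)$; moreover $[L:\Q]\le2$, or $X_0(49)(L)$ is finite.
\end{itemize}

\begin{mainthm}\label{thm:1}
Let $L$ be a number field.
\begin{enumerate}
\item Under \textup{(I)}, the set $\calU(L)$ consists of the twelve points of Table~\ref{tab:sol}, together with the two roots of $t^2-3t+3$ if $L=\Q(\sqrt{-3})$.
\item Under \textup{(U)}, we have $\calU_7(L)=\{-1,4/3,5/2\}$.
\end{enumerate}
\end{mainthm}

\begin{table}[ht]
\centering
\begin{tabular}{c|cccc}
\toprule
$t$ & $-1,\ 4/3,\ 5/2$ & $\infty,\ 1,\ 2$ & $0,\ 3/2,\ 3$ & $14/5,\ -1/4,\ 13/9$\\
\midrule
$|F(x,y)|$ & $7$ & $1$ & $1$ & $1$\\
$r \bmod 7$ & $\infty$ & $0,\ 3,\ 2$ & $6,\ 1,\ 5$ & $6,\ 1,\ 5$\\
\bottomrule
\end{tabular}
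\medskip
\caption{The rational solutions, grouped into orbits of $\psi(t)=(t-3)/(t-2)$. Here $r=-1/(t+1)$.}
\label{tab:sol}
\end{table}

\begin{mainthm}\label{thm:2}
Let $L$ be a number field.
\begin{enumerate}
\item Assume \textup{(I)}, and let $E/L$ be a non-CM elliptic curve. If $E$ has no cyclic $49$-isogeny over $L$, then $\rho_{E,7^\infty}(\Gal_L)\supseteq\Gamma$. If it has one, factored into $7$-isogenies as $E\to E'\to E''$, then $\rho_{E',7^\infty}(\Gal_L)\supseteq\Gamma$.
\item Assume \textup{(U)}. Then all $L$-points of $X_{\ns}^\sharp(49)$ and $X_{\spc}^\sharp(49)$ lie over $j=0$.
\end{enumerate}
\end{mainthm}

The second case of (1) does occur whenever $X_0(49)(L)$ is infinite. The field $\Q$ satisfies (U), so parts (2) contain Theorems 1 and 2 of \cite{AZB}.

\begin{maincor}
Under \textup{(I)}, the curves $X_{\ns}^+(49)$, $X_{\spc}^+(49)$, $X_{\ns}^\sharp(49)$, $X_{\spc}^\sharp(49)$ and $X_0(343)$ have no $L$-points other than cusps and CM points.
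\end{maincor}
\begin{proof}
A non-CM point of one of the first four curves gives a curve $E/L$ whose $7$-adic image does not contain $\Gamma$, and whose mod-$7$ image has order prime to $7$. This is incompatible with both cases of Theorem~\ref{thm:2}(1). A cyclic $343$-isogeny of $E$ would give a cyclic $49$-isogeny of $E'$, whose kernel cannot be $\Gamma$-stable.
\end{proof}

The next proposition describes the scope of the hypotheses. We write $\chi_D$ for the quadratic character of discriminant $D$.

\begin{proposition}\label{prop:scope}
\leavevmode
\begin{enumerate}
\item An imaginary quadratic field of discriminant $D\ne-7$ satisfies \textup{(I)} if and only if $\LL(-2,\chi_D)\LL(-4,\chi_D)\not\equiv0\pmod7$. This is the case for all such $D$ with $|D|\le31$.
\item Infinitely many real quadratic fields satisfy \textup{(U)}, including those of discriminant $5,8,12,13,17$.
\item For infinitely many real and infinitely many imaginary quadratic fields $L$ in which $7$ splits, $\calU_7(L)$ contains an irrational point.
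\end{enumerate}
\end{proposition}

\begin{remark}
One would like Theorem~\ref{thm:2}(1) without the class number condition. We have not proved this, and we know no counterexample. By Proposition~\ref{prop:scope}(3), the corresponding strengthening of Theorem~\ref{thm:1} is false. As with regular primes, we do not know that (I) holds infinitely often.
\end{remark}

\subsection*{Summary of the proofs}
There are five steps.
\begin{enumerate}
\item \textbf{The equations (Section~\ref{sec:eq}).} A small image modulo $49$ gives a point of $\calU(L)$. For the two curves of genus $9$, inertia at $7$ puts this point in $\calU_7(L)$.
\item \textbf{Kummer descent (Section~\ref{sec:descent}).} Under (I), a point of $\calU(L)$ has one of the $49$ Kummer classes that occur over $\Q$. Either its class is one of the seven treated in \cite{AZB}, or, up to symmetry, the point and its conjugate lie in the $7$-adic disc of $t=\infty$ or of $t=0$.
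\item \textbf{The Klein quartic (Section~\ref{sec:klein}).} In the first case the point lifts to the Klein quartic. Under (U), so does every point of $\calU_7(L)$.
\item \textbf{The hyperelliptic quotient (Section~\ref{sec:hyp}).} In the second case we lift to a curve $X(1-X)=\beta Y^7$. Its Jacobian has rank at most $2$ over $\Z[\zeta_7]$, and three terms of an exponential series determine its quadratic points in the disc. For $L=\Q$, this also solves the cases $7\nmid k$ of $F(x,y)=kw^7$, due to \cite{FL}, without modularity.
\item \textbf{The images (Section~\ref{sec:thm2}).} By Theorem~\ref{thm:1}, a curve with small image has rational $j$-invariant, contrary to \eqref{eq:overQ}. The two extra points over $\Q(\sqrt{-3})$ are excluded by a local argument.
\end{enumerate}

\subsection*{Notation}
We put $\zeta=\zeta_7$, and $\sigma_k$ is the automorphism $\zeta\mapsto\zeta^k$. As in \cite{AZB}, $\sigma=\sigma_2$, the element $\theta=1-\zeta-\zeta^{-1}$ is a root of $f$, and $\varpi=1+\theta$ generates the prime of $K$ above $7$. Write $\theta_i=\sigma^i\theta$ and $\varpi_i=\sigma^i\varpi$. Then
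\[
\varpi^3=7(1-\varpi)^2,\qquad \varpi_1=\varpi(4-\varpi),\qquad \varpi_2=7-5\varpi+\varpi^2,\qquad \sigma_k\varpi\equiv k^2\varpi \pmod{\varpi^2}.
\]
We fix an embedding $\Q(\zeta)\subset\overline{\Q}_7$, write $K_7$ for the completion of $K$, and normalize the valuation $v$ of $\overline{\Q}_7$ by
\[
v(\varpi)=1,\qquad v(7)=3.
\]
In an unramified extension of $K_7$, every element congruent to $1$ modulo $\varpi^4$ is a seventh power. All our fields $L$ are quadratic or unramified at $7$. So $KL/L$ is cyclic with generator $\sigma$, and it is totally ramified above $7$.

\section{The equations}\label{sec:eq}

\subsection{Zywina's models}
For $\bullet\in\{\ns,\spc\}$, let $\mfc\subset M_2(\F_7)$ be a non-split Cartan subalgebra, respectively the diagonal one. Let $C=\mfc^\times$, and let $H_\bullet$ be its normalizer. Let $H_{\bor}$ be the group of invertible matrices $\left(\begin{smallmatrix}a&*\\0&\pm a\end{smallmatrix}\right)$. The three modular curves $X_{H_\bullet}$ are projective lines. Their $j$-maps are the functions $J_6(5-2t)$, $J_2(t)$ and $J_5(t-1)$ of \cite[Section 1.4]{Zyw}:
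\begin{align*}
j_{\ns}&=\frac{\bigl[(2t-5)(t^2-5t+8)(2t^2-3t+2)(5t^2-18t+12)\bigr]^3}{f(t)^7},\\
j_{\spc}&=\frac{t\,\bigl[(t+1)(t^2-5t+1)(t^2-5t+8)(t^4-5t^3+8t^2-7t+7)\bigr]^3}{f(t)^7},\\
j_{\bor}&=-\frac{\bigl[(t^2-5t+1)(t^2-3t+3)(3t^2-15t+17)(5t^2-11t+5)\bigr]^3}{(t^3-5t^2+6t-1)\,f(t)^7}.
\end{align*}
In each line, the resultant of a factor of the numerator with a cubic of the denominator is $\pm1$, $\pm7$ or $\pm49$. The cubics and the numerator of $j_{\spc}$ are monic. Hence each $j_\bullet$ is a finite morphism $\Pone\to\Pone$ over $\Z[1/7]$.

\subsection{Primes away from $7$}
For $G\subseteq\GL_2(\Z/49)$ put
\[
V(G)=\{A\in M_2(\F_7):I+7A\in G\}.
\]
We call some lines of $\F_7^2$ \emph{marked}: none if $\bullet=\ns$, both coordinate axes if $\bullet=\spc$, and the first axis if $\bullet=\bor$.

\begin{proposition}\label{prop:away}
Let $G\subseteq\GL_2(\Z/49)$ contain $-I$, have surjective determinant, and reduce into $H_\bullet$. Suppose that the image of every nonzero nilpotent element of $V(G)$ is a marked line. Then $X_G\to X_{H_\bullet}=\Pone$ maps $X_G(L)$ into $\calU(L)$.
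\end{proposition}
\begin{proof}
A cusp of $X_G$ determines, up to $G$-conjugacy, a conjugate $I+N$ of $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Its width is the least $w\geq1$ with $I+wN\in G$. Suppose that the image of $N\bmod7$ is marked. If $\bullet=\bor$, the cusp then lies over a cusp of width $1$. If $\bullet=\spc$, it lies over $t=\infty$, by \cite[proof of Lemma 2.5]{AZB}. So for a cusp above a root of $f$, the line is unmarked and $N\bmod 7\notin V(G)$. Such a cusp has width $49$, hence ramification index $7$ over $X_{H_\bullet}$.

Let $\mathcal X$ be the normalization in $X_G$ of the $j$-line over $\Z[1/7]$. It is smooth and proper \cite[VI, Proposition 6.7]{DR}, and it is finite over the $t$-line because $j_\bullet$ is finite. The pullback of the divisor $\{F=0\}$ has no vertical components, so it is $7$ times a Cartier divisor. Intersecting with the section through an $L$-point gives \eqref{eq:super}.
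\end{proof}

\subsection{Primes above $7$}

\begin{proposition}\label{prop:at7}
Let $L_\mfp/\Q_7$ be finite and unramified, and let $\bullet\in\{\ns,\spc\}$. Let $E/L_\mfp$ have $j\ne0,1728$. Fix a basis of $E[49]$ in which the mod-$7$ image lies in $H_\bullet$, and let $t\in\Pone(L_\mfp)$ be the corresponding point. Let $\mathcal I\subseteq\GL_2(\Z/49)$ be the image of inertia, and let $\tau$ generate its reduction modulo $7$, which is tame and hence cyclic.
\begin{enumerate}
\item $V(\mathcal I)$ contains a non-scalar element of $\F_7[\tau]$.
\item $\tau\in C$ if and only if $t\not\equiv-1\pmod 7$.
\item If $t\equiv4\pmod7$, then $\tr\tau\ne0$.
\end{enumerate}
\end{proposition}
\begin{proof}
The determinant is surjective on $\mathcal I$, so $\det\tau$ generates $\F_7^\times$. Thus $\tau$ is not scalar, and its centralizer is $\F_7[\tau]$. If $\tr\tau=0$, and in particular if $\tau\notin C$, then the eigenvalues $\pm\sqrt{-\det\tau}$ lie in $\F_7$.

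(1) Suppose first that $E$ is potentially ordinary or potentially multiplicative. Then $\mathcal I$ is triangularizable, with diagonal characters $\det\cdot\,\vartheta^{-1}$ and $\vartheta$, where $\vartheta^6=1$. In particular $\tau$ has its eigenvalues in $\F_7$. Lift $\tau$ to $g\in\mathcal I$ with $\det g$ of order $42$. Then $g^6=I+7A$, where $A$ commutes with $\tau$ and has exactly one nonzero eigenvalue.

Suppose now that $E$ is potentially supersingular, that is, $j\equiv1728\pmod7$. Then $E$ has good reduction over $L_\mfp(7^{1/4})$. As $\tau^{48}=1$, there is a finite unramified extension $M$ of $L_\mfp(7^{1/48})$, Galois over $L_\mfp$, over which $E[7]$ is rational. We identify torsion points with their parameters in the formal group. If the Newton polygon of multiplication by $7$ had a vertex in degree $7$, then $42$ points of $E[7]$ would have $\ord_7$ equal to $c/42$ with $c\in\{\frac14,\frac12,\frac34\}$. This is impossible in $M$. So all nonzero points of $E[7]$ are uniformizers of $M$.

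It follows that a point $Q$ of order $49$ is a root of an Eisenstein polynomial of degree $49$ over $M$, whose roots are the translates of $Q$ by $E[7]$. The difference of two roots has normalized valuation $49$ in $M(Q)$. So the Galois extension $M(Q)/M$ has a single ramification break, at $48$. Write $I+7V'$ for the $48$th upper ramification group of the abelian extension $M(E[49])/M$. It surjects onto each $\Gal(M(Q)/M)$, so $V'u=\F_7^2$ for every $u\neq0$. The $49$th group is trivial. By local class field theory, $V'$ is therefore an equivariant quotient of $(1+7\OO_M)/(1+7\mathfrak m_M)$, on which inertia acts trivially. Hence $V'=\F_7[\tau]$, and $\tau$ has no eigenvalue in $\F_7$.

(2) If $t\equiv-1$, then $\ord_7f(t)=1$ and $7^{12}$ divides the numerator of $j_\bullet(t)$, so $j\equiv0$. If $t\not\equiv-1$, the formulas give $j_{\ns}(t)\equiv-1\equiv1728$ and $j_{\spc}(t)\equiv t^7$.

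In the non-split case, $\tau\in C$ if and only if $\tau$ has no eigenvalue in $\F_7$. By the proof of (1), this happens if and only if $j\equiv1728$, as required.

In the split case, $C$ has no element of order $4$. So $X_{\spc}(7)\to X(1)$ has ramification index $2$ at all points above $1728$, and odd index elsewhere. Hence the double cover $X_{\spc}(7)\to X_{H_{\spc}}$ is branched exactly at the simple zeros of $j_{\spc}-1728$. It splits over $t=\infty$, whose preimages are the two rational cusps of $X_{\spc}(7)\cong X_0(49)$. It is therefore obtained by adjoining a square root of
\[
(j_{\spc}(t)-1728)f(t)=t^{10}+\cdots.
\]
The order at $7$ of this function is $1$ if $t\equiv-1$. It is $0$ for the other integral $t$, and $10\ord_7t$ for non-integral $t$. So inertia exchanges the two axes exactly when $t\equiv-1$.

(3) In the non-split case $\tau$ has no eigenvalue in $\F_7$. In the split case $j\equiv4$, so a quadratic twist of $E$ has good ordinary reduction and $\vartheta^2=1$. The ratio of the eigenvalues of $\tau$ is then $\det\tau\ne-1$.
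\end{proof}

The group $G^\sharp$ that defines $X_\bullet^\sharp(49)$ reduces onto $H_\bullet$, and $V(G^\sharp)=\F_7I\oplus\mfc^\perp$, where $\perp$ refers to the trace pairing. It satisfies the hypotheses of Proposition~\ref{prop:away}, and $V(G^\sharp)\cap\mfc=\F_7I$ \cite[Lemmas 2.2 and 2.4]{AZB}.

\begin{corollary}\label{cor:sharp}
If $7$ is unramified in $L$, then $X_\bullet^\sharp(49)(L)$ maps into $\calU_7(L)$.
\end{corollary}
\begin{proof}
It maps into $\calU(L)$ by Proposition~\ref{prop:away}. Let $\mfp\mid7$, and take an $L_\mfp$-point with $j\ne0,1728,\infty$. If $\tau\in C$, then $\F_7[\tau]=\mfc$, contrary to Proposition~\ref{prop:at7}(1). So $t\equiv-1$. Such points are dense among the $L_\mfp$-points of the smooth curve $X^\sharp_\bullet(49)$, so the congruence holds for all of them.
\end{proof}

\section{Kummer descent}\label{sec:descent}

\subsection{The Kummer class}
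For $t\in\Pone(L)$ put
\[
r=-\frac1{t+1},\qquad \gamma(t)=\frac{t-\theta_0}{t-\theta_1}=\frac{1+\varpi_0r}{1+\varpi_1r}\in(KL)^\times .
\]
We say that $t$ is of \emph{unit type} if $\gamma(t)\in\OO_K^\times\,(KL)^{\times7}$. The $49$ classes in $\OO_K^\times/\OO_K^{\times7}$ correspond to the $49$ twisted Fermat septics of \cite[Section 3]{AZB}. For the points of Table~\ref{tab:sol}, $\gamma(t)$ is itself a unit. The map $\psi$ sends $\theta_i$ to $\theta_{i+1}$, and
\begin{equation}\label{eq:psi}
\gamma(\psi(t))=\gamma(1)\,\sigma^{-1}(\gamma(t)).
\end{equation}

\begin{lemma}\label{lem:ideal}
If $t\in\calU(L)$, then $(\gamma(t))=(\mfa/\sigma\mfa)^7$ for an ideal $\mfa$ of $KL$. If moreover $L=\Q$ or $L$ satisfies \textup{(I)}, then $t$ is of unit type.
\end{lemma}
\begin{proof}
The three integral ideals $(x-\theta_iy)(x,y)^{-1}$ are pairwise coprime away from $7$, since $f$ has discriminant $49$. Their product is \eqref{eq:super}. So the first of them is $\mfa^7$ times an ideal supported above $7$, and the latter is fixed by $\sigma$. This gives the first claim.

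The $7$-part of $\Cl(L)$ injects into that of $\Cl(KL)$, and under our hypothesis the two are equal. So $\sigma$ acts trivially on the $7$-part of $\Cl(KL)$. The class of $\mfa/\sigma\mfa$, which is killed by $7$, is therefore trivial. Thus $\gamma(t)$ is a unit of $KL$ times a seventh power. Under (I), $KL$ is a CM field with real subfield $K$, and $\zeta\notin KL$. Hence $[\OO_{KL}^\times:\OO_K^\times]$ is prime to $7$.
\end{proof}

\subsection{The $7$-adic step}
As in \cite[Section 5]{AZB}, define $\kappa(u)\in\F_7$ for a unit $u$ of $K_7$ by
\[
u\equiv u_0\bigl(1+\kappa(u)\varpi\bigr)\pmod{\varpi^2},\qquad u_0\in\Z.
\]
Since $\gamma(-1)=1/(4-\varpi)$, we have $\kappa(\gamma(-1))=2$.

\begin{lemma}\label{lem:units}
Reduction gives an isomorphism $\OO_K^\times/\OO_K^{\times7}\to(\OO_K/7)^\times/\F_7^\times$. On the kernel of $\kappa$ in this group, $\sigma$ acts as multiplication by $2$.
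\end{lemma}
\begin{proof}
Both groups are isomorphic to $\F_7^2$. The units $1-\varpi$ and $2-\varpi$ have the independent truncated logarithms $-\varpi-\varpi^2/2$ and $-\varpi/2-\varpi^2/8$, so the map is onto. The kernel of $\kappa$ is generated by $1+\varpi^2$, and $\sigma\varpi^2\equiv2\varpi^2\pmod 7$.
\end{proof}

\begin{proposition}\label{prop:discs}
Let $[L:\Q]\le2$, and suppose that $\gamma(t)=\varepsilon\omega^7$ with $\varepsilon\in\OO_K^\times$, $\omega\in KL$ and $\kappa(\varepsilon)\ne2$. Let $t_0$ be a point of Table~\ref{tab:sol} whose coordinate $r_0$ is congruent to $2\kappa(\varepsilon)$ modulo $7$. Then
\begin{equation}\label{eq:disc}
\gamma(t)/\gamma(t_0)\in(KL)^{\times7},\quad\text{and}\quad r\equiv r_0\!\!\pmod7\ \text{ under every embedding } L\to\overline{\Q}_7 .
\end{equation}
\end{proposition}
\begin{proof}
Extend the embedding to $KL$, compatibly with the fixed one on $K$. Then $v$ takes values in $\frac32\Z$ on $L^\times$, and in $\frac12\Z$ on $(KL)^\times$. The element $\gamma(t)$ is a $7$-adic unit, with residue $1$ if $v(r)\ge0$ and $2$ if $v(r)<0$. So $\omega=c+z$ with $c\in\Z$ and $v(z)\ge\frac12$. This gives
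\[
\gamma(t)\equiv c^7\varepsilon\pmod 7 .
\]
In particular, the difference between $\gamma(t)$ and an element of $K$ cannot have valuation $\frac12$ or $\frac52$.

Suppose that $v(r)<0$, so that $v(t+1)\geq\frac32$. Then $v(\gamma(t)-\gamma(-1))=v(t+1)-1$. This is not $\frac12$, so it is at least $2$. Hence $\kappa(\varepsilon)=2$, which we have excluded.

So $v(r)\ge0$, and $\gamma(t)\equiv1+4r\varpi\pmod{\varpi^2}$. This gives $4r\equiv\kappa(\varepsilon)\pmod\varpi$, hence $v(r-r_0)\geq\frac32$. Now $v(\gamma(t)-\gamma(t_0))=1+v(r-r_0)$ is not $\frac52$, so $v(r-r_0)\ge3$. Finally $c^7\varepsilon\equiv\gamma(t_0)\pmod7$, and $\varepsilon/\gamma(t_0)$ is a seventh power by Lemma~\ref{lem:units}.
\end{proof}

\section{The Klein quartic quotient}\label{sec:klein}

We use the following facts from \cite[Sections 4 and 5]{AZB}. In the projective plane of the $\Q$-vector space $K$, the curve
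\[
\calZ=\{[\nu]:\Tr(\nu^3\sigma(\nu))=0\}
\]
is isomorphic over $\Q$ to the Klein quartic $X^3Y+Y^3Z+Z^3X=0$. The automorphism $\nu\mapsto\sigma(\nu)$ corresponds to a cyclic permutation of the coordinates. A point $[\nu]$ lies on $\calZ$ exactly when $f'(\theta)\nu^3\sigma(\nu)$ has the form $x-\theta y$, and $\varphi([\nu])=(x:y)$ defines a map $\varphi\colon\calZ\to\Pone$. By Hurwitz's theorem, $\calZ(\Q)$ consists of the three coordinate points, and $\varphi$ maps them onto $\{-1,4/3,5/2\}$.

\subsection{Lifting to the quartic}
Put $\xi(t)=(\gamma(t)/\gamma(-1))^{\sigma-2}$. With $\eta=(x-\theta y)/\varpi$, we have $\xi(t)=\eta^{(1-\sigma)(\sigma-2)}$.

\begin{lemma}\label{lem:lift}
If $\xi(t)\in(KL)^{\times7}$, then $t\in\varphi(\calZ(L))$.
\end{lemma}
\begin{proof}
The group $(KL)^\times/L^\times(KL)^{\times7}$ is the sum of the eigenspaces of $\sigma$ for the eigenvalues $2$ and $4$. By hypothesis $\eta$ lies in the first, on which $3+\sigma$ is invertible. Since $u^7=\Norm_{KL/L}(u)\,(u^{2-\sigma})^{3+\sigma}$ for every $u$, we get $\eta\in L^\times\nu^{3+\sigma}$ for some $\nu\in (KL)^\times$. If $[\alpha]$ is the rational point above $-1$, then $[\alpha\nu]$ is an $L$-point above $t$.
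\end{proof}

\begin{proposition}\label{prop:K2}
Suppose that $7$ is unramified in $L$ and $7\nmid\#K_2(\OO_L)$. Then $\calU_7(L)\subseteq\varphi(\calZ(L))$.
\end{proposition}
\begin{proof}
Let $t\in\calU_7(L)$ and $\xi=\xi(t)$. Consider the extension $L(\zeta,\xi^{1/7})/L(\zeta)$. It is unramified away from $7$ by Lemma~\ref{lem:ideal}.

Let $\mfp\mid7$, and let $U^n$ be the unit filtration of $KL_\mfp$. Since $t\equiv-1\pmod7$, we have $\eta\in L_\mfp^\times U^2$. As $\sigma$ acts on $U^n/U^{n+1}$ by $4^n$, it follows that $\xi\in U^4$. So the primes above $7$ split completely in the extension.

The group $\Delta=\Gal(L(\zeta)/L)$ acts on the class of $\xi$ by the square of the mod-$7$ cyclotomic character, because $\xi\in KL$ and $\xi^{\sigma-4}$ is a seventh power. So it acts on the Galois group of the extension by the inverse of the cyclotomic character. If the extension were nontrivial, class field theory would give
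\[
\bigl(\Cl(\OO_{L(\zeta)}[1/7])\otimes\mu_7\bigr)^{\Delta}\ne0 .
\]
But this group injects into $K_2(\OO_L)/7$, by a theorem of Tate and Keune (\cite[Theorem 6.2]{Tat}, \cite{Keu}). So $\xi$ is a seventh power in $L(\zeta)$, hence in $KL$, and Lemma~\ref{lem:lift} applies.
\end{proof}

\subsection{Points of the quartic}
Part (1) of the next lemma is known (see \cite{Tze}). We include a short proof.

\begin{lemma}\label{lem:klein}
\leavevmode
\begin{enumerate}
\item The only quadratic points of $\calZ$ are $(1:\zeta_3:\zeta_3^2)$ and its conjugate. Their images under $\varphi$ are roots of $t^2-3t+3$.
\item If $7$ is unramified in $L$ and $X_0(49)(L)$ is finite, then $\calZ(L)=\calZ(\Q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The Jacobian of $\calZ$ has finitely many rational points \cite{Fad}. We have $\#\calZ(\F_q)=q+1$ for $q\not\equiv0,1\pmod7$, so the Jacobian has $28$ points over $\F_3$ and $126$ over $\F_5$. Its Mordell--Weil group therefore has order dividing $14$. Number the rational points $P_0,P_1,P_2$ so that the coordinate lines cut out the divisors $3P_i+P_{i+1}$. These relations show that the classes $[P_i-P_j]$ form a subgroup $A$ of order $7$.

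Let $D$ be the sum of a quadratic point and its conjugate. Suppose that $D'\ne D$ is an effective rational divisor with $[D-D']\in A$, say $D+P_j\sim D'+P_i$. The two sides are distinct, so by Riemann--Roch $D+P_j$ lies on a line. The fourth point of this line is rational. So the line is a coordinate line, which is absurd. Thus $D$ is the only effective rational divisor in its coset modulo $A$. There are at most two cosets in degree $2$, and one contains $2P_0$. Hence there is at most one $D$.

The stated points lie on $\calZ$ and are fixed by the cyclic permutation. This permutation descends through $\varphi$ to a M\"obius map that permutes $-1,4/3,5/2$ cyclically, that is, to $\psi^{\pm1}$. The fixed points of $\psi$ are the roots of $t^2-3t+3$.

(2) The quotient of $\calZ$ by the cyclic permutation is an elliptic curve $\mathcal E$ of conductor $49$ with two rational points \cite[Section 3.1]{Elk}. It is isogenous to $X_0(49)$, so $\mathcal E(L)$ is finite. At $\mfp\mid7$ it has Kodaira type III or III$^*$, so its prime-to-$7$ torsion over $L_\mfp$ has order at most $2$. It has no $7$-torsion over $L_\mfp$, since it acquires good supersingular reduction over an extension of ramification index $4<6$. So $\mathcal E(L)=\mathcal E(\Q)$.

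One fiber above $\mathcal E(\Q)$ is $\calZ(\Q)$. The other consists of the three points at which two conjugates of $\nu$ vanish. Their field of definition is $K$, which is not contained in $L$.
\end{proof}

\section{The hyperelliptic quotient}\label{sec:hyp}

In this section $t_0\in\{\infty,0\}$, so that $r_0\in\{0,-1\}$. The identity $(3-\varpi)\varpi_1+(\varpi-2)\varpi_2=\varpi$ shows that
\[
\lambda(t):=(3-\varpi)\frac{t-\theta_1}{t-\theta_0}\qquad\text{satisfies}\qquad 1-\lambda(t)=(\varpi-2)\frac{t-\theta_2}{t-\theta_0}.
\]
The number $\beta=\lambda(t_0)(1-\lambda(t_0))$ is a unit of $K$, congruent to $1$ modulo $\varpi$. Consider the genus $3$ curve
\[
\mathcal C\colon\ X(1-X)=\beta Y^7
\]
over $K$, with its point at infinity $O$. The ring $\Z[\zeta]$ acts on its Jacobian $J$ through $Y\mapsto\zeta Y$. If $\gamma(t)/\gamma(t_0)$ is a seventh power in $KL$, then $\lambda(t)$ is the $X$-coordinate of a point of $\mathcal C(KL)$.

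\subsection{The rank}

\begin{proposition}\label{prop:rank}
The $\Z[\zeta]$-rank of $J(\Q(\zeta))$ is at most $2$. It is at most $1$ if $t_0=\infty$.
\end{proposition}
\begin{proof}
Let $M=\Q(\zeta)$ and $\pi=1-\zeta$. The kernel $J[\pi]$ has order $7$ and is generated by $[(0,0)-O]$, and $X$ has divisor $7(0,0)-7O$. So the descent map for $\pi$ is the injection
\[
J(M)/\pi J(M)\longrightarrow M^\times/M^{\times7}
\]
given by evaluating $X$ on divisors that avoid $X=0,1,\infty$ \cite[Sections 2 and 3]{Sch}. The dimension of its source is the rank plus $1$.

Since $\beta$ is a unit, the equation of $\mathcal C$ shows that $X(P)$ generates the seventh power of an ideal of $M(P)$, for each point $P$ of such a divisor. As $M$ has class number one, the image lies in $\OO_M^\times/\OO_M^{\times7}$. This space has dimension $3$, which proves the first claim.

For the second claim, we show that $\zeta$ is not in the image. The dual isogeny $1-\zeta^{-1}$ is a unit multiple of $\pi$. By Tate local duality, the image of $J(\Q_7(\zeta))$ in $\Q_7(\zeta)^\times/\Q_7(\zeta)^{\times7}$ is therefore isotropic for the Hilbert symbol (compare \cite{McC1}). For $t_0=\infty$ we have $\beta=-6+5\varpi-\varpi^2$. Put $X_0=6-\varpi+\varpi^2$. Then
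\[
X_0(1-X_0)\equiv33+4\varpi+2\varpi^2\equiv19\beta\equiv5^7\beta\pmod{\varpi^4},
\]
so $X_0$ is the $X$-coordinate of a point of $\mathcal C(K_7)$. Its norm from $K$ is $923$, so its norm from $\Q_7(\zeta)$ is $923^2\equiv15\pmod{49}$. Hence the Hilbert symbol $(\zeta,X_0)=\zeta^{\pm(923^2-1)/7}$ is nontrivial, and $\zeta$ is not in the local image.
\end{proof}

\subsection{The logarithm}
Put $c=1-2\lambda(t_0)$, which is a $7$-adic unit. For $k=1,2,3$, let $\log_k\colon J(\overline{\Q}_7)\to\overline{\Q}_7$ be the abelian integral of the regular differential
\[
\Omega_k=c\,Y^{k-1}dY/(1-2X).
\]
Then $\log_k(aQ)=\sigma_k(a)\log_kQ$ for $a\in\Z[\zeta]$. Let $\mathcal D$ be the set of points of $\mathcal C$ that reduce to $(X,Y)=(3,1)$. The plane model is smooth there, so $\mathcal D$ is an open disc with parameter $Y-1$.

\begin{lemma}\label{lem:log}
There are units $H_k\in\OO_{K_7}[[T]]$ such that $\log_k[P-O]=k^{-1}Y^kH_k(Y^7-1)$ for all $P=(X,Y)\in\mathcal D$.
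\end{lemma}
\begin{proof}
On $\mathcal D$ we have $\Omega_k=Y^{k-1}R(Y^7-1)\,dY$, where $R(T)=(1-4\beta c^{-2}T)^{-1/2}\in1+T\OO_{K_7}[[T]]$. Put
\[
H_k=\sum_{n\ge0}\Bigl(-\frac7k(1+T)\frac{d}{dT}\Bigr)^nR .
\]
The sum converges $7$-adically, $H_k\equiv R\pmod 7$, and $k^{-1}Y^kH_k(Y^7-1)$ is a primitive of $\Omega_k$. By the N\'eron mapping property, abelian integrals on the residue disc of a smooth point are computed by formal integration. So the two sides of the claimed formula differ by a constant. The automorphism $Y\mapsto\zeta Y$ preserves $\mathcal D$ and multiplies both sides by $\zeta^k$. Hence the constant is $0$.
\end{proof}

We parametrize the disc of \eqref{eq:disc} by $r=r_0+7s$ with $v(s)\ge0$. With $\nu_i=\varpi_i/(1+\varpi_ir_0)$, we have
\[
\frac{\lambda(t)(1-\lambda(t))}{\beta}=\frac{(1+7\nu_1s)(1+7\nu_2s)}{(1+7\nu_0s)^2}=:g(s).
\]
Put $Y(s)=\exp(\frac17\log g(s))$ and $P(s)=(\lambda(t),Y(s))\in\mathcal D$. In the ring $\OO_{K_7}\langle s\rangle$ of restricted power series,
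\[
g(s)\equiv1,\qquad \tfrac17\log g(s)\equiv bs\pmod{\varpi^4},\qquad\text{where } b=\nu_1+\nu_2-2\nu_0\equiv4\varpi\pmod{\varpi^2}.
\]
Also $v(\varpi^n/n!)\ge4$ for $n\ge4$. So Lemma~\ref{lem:log} gives
\[
\ell_k(s):=\frac{\log_k[P(s)-O]}{\log_k[P(0)-O]}\equiv\sum_{n=0}^3\frac{(kbs)^n}{n!}\pmod{\varpi^4}.
\]
Apply $\sigma_k^{-1}$ to the coefficients of $\ell_k$, and collect the three resulting series into a vector $\Lambda(s)=\sum_n w_ns^n$ with $w_n\in\OO_{K_7}^3$. We have $\sigma_k^{-1}(kb)\equiv k^{-1}b\pmod{\varpi^2}$, and $k^{-1}\equiv1,4,5\pmod7$ for $k=1,2,3$. Hence $w_0=(1,1,1)$ and
\begin{equation}\label{eq:w}
w_n\equiv\frac{b^n}{n!}\,(1,4^n,5^n)\!\!\pmod{\varpi^{n+1}}\quad(n\le3),\qquad w_n\equiv0\!\!\pmod{\varpi^4}\quad(n\ge4).
\end{equation}
In the same way we define a $\Z[\zeta]$-linear map
\[
\Log\colon J(\Q(\zeta))\to\Q_7(\zeta)^3,\qquad \Log Q=\Bigl(\sigma_k^{-1}\frac{\log_kQ}{\log_k[P(0)-O]}\Bigr)_{k=1,2,3}.
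\]

\subsection{Quadratic points}

\begin{proposition}\label{prop:chab}
Let $[L:\Q]\le2$, and let $t\in\Pone(L)$ satisfy \eqref{eq:disc}. If $t_0=\infty$, then $t=\infty$. If $t_0=0$, then $t\in\{0,14/5\}$.
\end{proposition}
\begin{proof}
We may assume that $L=\Q(t)$, since an element of $K$ that is a seventh power in $KL$ is one in $K$.

\emph{Step 1: the logarithm of the trace.} Let $P\in\mathcal C(KL)$ have $X$-coordinate $\lambda(t)$. Let $P'$ be its conjugate over $K$, with $P'=P$ if $L=\Q$. Embed $KL$ in $\overline{\Q}_7$. By \eqref{eq:disc},
\[
P=\zeta^jP(s),\qquad P'=\zeta^{j'}P(s'),\qquad j,j'\in\Z/7,
\]
where $s,s'$ are the roots of a monic quadratic polynomial over $\Z_7$. Both $Y(P)Y(P')$ and $Y(s)Y(s')$ lie in $K_7$, which does not contain $\zeta$. So $j'=-j$. If $j\ne0$, then $\zeta\in K_7(s)$, so $\Q_7(s)=\Q_7(\sqrt{-7})$ and
\begin{equation}\label{eq:ramified}
s,\,s'=u\pm e\sqrt{-7},\qquad u,e\in\Z_7,\quad e\ne0 .
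\end{equation}
Let $Q=[P+P'-2O]\in J(K)$, and let $\iota=\operatorname{diag}(1,1,-1)$. The entries of $\iota$ are the signs by which the $\sigma_k$ act on $\sqrt{-7}$. So in all cases
\begin{equation}\label{eq:LogQ}
\Log Q=\frac{\zeta^j+\zeta^{-j}}2\bigl(\Lambda(s)+\Lambda(s')\bigr)+\frac{\zeta^j-\zeta^{-j}}2\,\iota\bigl(\Lambda(s)-\Lambda(s')\bigr).
\end{equation}

\emph{Step 2: a determinant vanishes.} The point $P(0)$ is $K$-rational, and $\Log[P(0)-O]=w_0$. If $t_0=0$, then $t=14/5$ has parameter $s_1=2/19$, and it satisfies \eqref{eq:disc} by Proposition~\ref{prop:discs}. So $P(s_1)$ is $K$-rational, and $\Log[P(s_1)-O]=\Lambda(s_1)$. Proposition~\ref{prop:rank} now gives
\begin{equation}\label{eq:det}
\det\bigl(w_0,\Lambda(s_1),\Log Q\bigr)=0 .
\end{equation}
If $t_0=\infty$, then $\Log Q$ is proportional to $w_0$, so \eqref{eq:det} holds for every $s_1\in\Z_7^\times$. It therefore suffices to show that \eqref{eq:det}, for a unit $s_1$, forces $s\in\{0,s_1\}$.

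\emph{Step 3: expansion.} Put $d_{mn}=\det(w_0,w_m,w_n)$. The determinants
\begin{equation}\label{eq:three}
\begin{vmatrix}1&1&1\\1&4&5\\1&4^2&5^2\end{vmatrix}=12,\qquad
\begin{vmatrix}1&1&1\\1&4&5\\1&4^3&5^3\end{vmatrix}=120,\qquad
\begin{vmatrix}1&1&1\\1&4&5\\1&4&-5\end{vmatrix}=-30
\end{equation}
are prime to $7$. By \eqref{eq:w}, it follows that $v(d_{12})=3$ and $v(d_{13})=4$, while $v(d_{mn})\ge5$ for all other $0<m<n$. We have
\[
\det\bigl(w_0,\Lambda(s_1),\Lambda(z)\bigr)=\sum_{0<m<n}d_{mn}\,(s_1^mz^n-s_1^nz^m).
\]
Each binomial is divisible in $\Z_7[z]$ by $p(z)=z(z-s_1)$. The quotient is $s_1$ for $(m,n)=(1,2)$, and $s_1(z+s_1)$ for $(m,n)=(1,3)$. Put
\[
q_0=p(s)+p(s'),\qquad q_1=s\,p(s)+s'p(s').
\]
Both lie in $\Z_7$. Reducing the quotients modulo $(z-s)(z-s')$, we obtain
\[
\det\bigl(w_0,\Lambda(s_1),\Lambda(s)+\Lambda(s')\bigr)=Aq_0+Bq_1,\qquad v(A)=3,\quad v(B)=4 .
\]

\emph{Step 4: the case $j=0$.} Here \eqref{eq:det} reads $Aq_0+Bq_1=0$. Since $v(\Q_7^\times)=3\Z$, this forces $q_0=q_1=0$. If $s=s'$, then $2p(s)=q_0=0$. If $s\ne s'$, then $(s-s')p(s)=q_1-s'q_0=0$. In both cases $p(s)=0$, as required.

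\emph{Step 5: the case $j\ne0$ does not occur.} By \eqref{eq:ramified}, $\Lambda(s)-\Lambda(s')=2e\sqrt{-7}\,w$ with $w\equiv w_1\pmod{\varpi^2}$. The third determinant in \eqref{eq:three} shows that $\det(w_0,\Lambda(s_1),\iota w)$ has valuation $2$. So does $(\zeta^j-\zeta^{-j})\sqrt{-7}$. Hence \eqref{eq:LogQ} and \eqref{eq:det} give
\[
Aq_0+Bq_1+Ce=0,\qquad v(C)=4 .
\]
Substituting $q_1=uq_0-14e^2(2u-s_1)$, we get $A'q_0+C'e=0$ with $v(A')=3$ and $v(C')=4$. So $e=0$, contrary to \eqref{eq:ramified}.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:thm1}

\subsection{Points of unit type}
The following statement needs no hypothesis on the quadratic field.

\begin{theorem}\label{thm:unit}
Let $[L:\Q]\le2$, and let $t\in\Pone(L)$ be of unit type. Then $t$ is in Table~\ref{tab:sol}, or $t^2-3t+3=0$.
\end{theorem}
\begin{proof}
Write $\gamma(t)=\varepsilon\omega^7$. If $\kappa(\varepsilon)=2$, then $\kappa(\varepsilon/\gamma(-1))=0$, so $\xi(t)$ is a seventh power by Lemma~\ref{lem:units}. We conclude by Lemmas~\ref{lem:lift} and~\ref{lem:klein}(1).

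Otherwise $2\kappa(\varepsilon)\ne4$. By Table~\ref{tab:sol} and Proposition~\ref{prop:discs}, condition \eqref{eq:disc} holds for some $t_0$ in the $\psi$-orbit of $\infty$ or of $0$. It is preserved when $\psi$ is applied to both $t$ and $t_0$, by \eqref{eq:psi} and because $\psi\in\SL_2(\Z)$. We conclude by Proposition~\ref{prop:chab}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
(1) The points of Table~\ref{tab:sol} lie in $\calU(L)$. So do the roots of $t^2-3t+3$, at which $f(t)=4-3t$ has norm $7$. There are no other points, by Lemma~\ref{lem:ideal} and Theorem~\ref{thm:unit}.

(2) By Proposition~\ref{prop:K2} and Lemma~\ref{lem:klein}, it remains to exclude the roots of $t^2-3t+3$. This polynomial is $(t+1)(t-4)$ modulo $7$. So each root is congruent to $4$ at one of the primes above $7$, and does not lie in $\calU_7(L)$.
\end{proof}

\subsection{The hypotheses}

\begin{proof}[Proof of Proposition~\ref{prop:scope}]
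(1) By the relative class number formula, and since $h(K)=1$, the quotient $h(KL)/h(L)$ is a power of $2$ times $\prod_\chi\LL(0,\chi_D\chi)$. Here $\chi$ runs over the two cubic characters modulo $7$. By Kummer's congruences \cite[Theorem 5.11, Corollary 5.13]{Was}, the two factors are congruent modulo $7$ to $\LL(-2,\chi_D)$ and $\LL(-4,\chi_D)$. The values $\LL(1-n,\chi_D)=-B_{n,\chi_D}/n$ are as follows.
\[
\begin{array}{c|cccccccccc}
-D&3&4&8&11&15&19&20&23&24&31\\ \hline
-\LL(-2,\chi_D)&2/9&1/2&3&6&16&22&30&48&46&96\\
\LL(-4,\chi_D)&2/3&5/2&57&2550/11&992&2690&3522&6816&7970&25920
\end{array}
\]

(2) By the odd part of the Birch--Tate formula \cite{MW}, a real quadratic field satisfies (U) if and only if $D\cdot\LL(-1,\chi_D)\not\equiv0\pmod7$. For $D=5,8,12,13,17$ we have $-\LL(-1,\chi_D)=2/5,\,1,\,2,\,2,\,4$.

Let $H(2,n)$ be the coefficients of Cohen's Eisenstein series of weight $5/2$ on $\Gamma_0(4)$ \cite{Coh}. They vanish for $n\equiv2,3\pmod4$, and $H(2,Dm^2)$ is an integer multiple of $\LL(-1,\chi_D)$. The product of this series with $\sum q^{a^2}$ lies in the two-dimensional space $M_3(\Gamma_0(4),\chi_{-4})$. Comparing the first two coefficients gives
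\[
\sum_{a\in\Z}H(2,n-a^2)=-\frac1{30}\sum_{d\mid n}\bigl(\chi_{-4}(d)+\chi_{-4}(n/d)\bigr)d^2 .
\]
Given positive discriminants $D_1,\dots,D_l$ prime to $7$, choose a prime $p>3$ with $p\equiv-1\pmod{4D_1\cdots D_l}$ and $p\equiv3\pmod7$. For $n=4p$ the right side is $(1-p^2)/2\not\equiv0\pmod 7$. So $4p-a^2=Dm^2$ for some $a$, $m$ and $D$ with $\LL(-1,\chi_D)\not\equiv0\pmod7$. Since $p$ is not a square modulo $7$, we have $7\nmid D$. Since $-D$ is a square modulo $p$, we have $D\notin\{1,D_1,\dots,D_l\}$.

(3) For $\omega\in K$, let $q_\omega\in\Q[t]$ be the polynomial of degree at most $2$ with $q_\omega(\theta)=\varpi^2\omega^7$. Its discriminant $d(\omega)$ is a form of degree $14$ in the coordinates of $\omega$, with three properties.
\begin{itemize}
\item It takes both signs, because $\omega\mapsto q_\omega$ is bijective over $\mathbb R$.
\item It vanishes to first order at $\omega=1$, because $q_1=(t+1)^2$ and $\omega\mapsto q_\omega$ is \'etale there.
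\item It is prime to $\Norm(\omega)$, because a general quadratic vanishing at $\theta_i$ has distinct roots.
\end{itemize}
So we can choose $\omega_1\in\OO_K$, with $d(\omega_1)$ of either prescribed sign, such that $d(1+n\omega_1)=cn+\cdots\in\Z[n]$ has $c\ne0$ and has nonzero resultant $R$ with $\Norm(1+n\omega_1)$.

Let $\omega=1+cm^2\omega_1$, where $m$ is a large multiple of $7R$. Then $d(\omega)$ has the prescribed sign and is a square in $\Q_7$, and $q_\omega\equiv(t+1)^2\pmod7$. Since $\Norm(\omega)\equiv1\pmod R$, the integers $d(\omega)$ and $\Norm(\omega)$ are coprime. So at each prime not above $7$, at most one of the two integral linear factors of $q_\omega$ is a non-unit at $\theta$. Both factors thus have valuation divisible by $7$ at $\theta$. Hence a root $t$ of $q_\omega$ lies in $\calU_7(\Q(t))$.

As $m$ varies we get infinitely many points $t$. Each set $\calU(L)$ is finite: by Lemma~\ref{lem:ideal}, its points lift to $KL$-points of finitely many curves $X(1-X)=\beta Y^7$, and Faltings' theorem applies. So infinitely many quadratic fields occur.
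\end{proof}

\section{Proof of Theorem \ref{thm:2}}\label{sec:thm2}

\subsection{Imaginary quadratic fields}

\begin{proof}[Proof of Theorem~\ref{thm:2}(1)]
Let $G=\pm\rho_{E,7^\infty}(\Gal_L)$, let $\bar G$ be its reduction modulo $7$, and let $V=V(G\bmod49)$. The determinant of $G$ is surjective, as $L\ne\Q(\sqrt{-7})$. The group $\Gamma$ is pro-$7$ with Frattini quotient $M_2(\F_7)$. So the image of Galois contains $\Gamma$ if and only if $V=M_2(\F_7)$. By \eqref{eq:overQ} this holds when $j(E)\in\Q$, since $E$ is then the base change of a curve over $\Q$ after an extension of $\Q$ of degree at most $4$.

If $\bar G\supseteq\SL_2(\F_7)$, then $G=\GL_2(\Z_7)$ by \cite[IV, 3.4]{Ser1}. By \cite[Section 2]{Ser2}, two cases remain.

\emph{Case 1: $7\nmid\#\bar G$.} We show that $V=M_2(\F_7)$. The trace is nonzero on $V$, because the determinant is surjective. So suppose that $W=V\cap\mathfrak{sl}_2$ is a proper subspace of $\mathfrak{sl}_2(\F_7)$. The nilpotent matrices form a smooth conic in $\mathbb P(\mathfrak{sl}_2)$. Hence the images of the nonzero nilpotent elements of $W$ form a $\bar G$-stable set of at most two lines.

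If this set is nonempty, we can choose the basis so that $\bar G\subseteq H_{\spc}$ and these lines are axes; for a single line this uses Maschke's theorem. If the set is empty, we use that $\bar G$ lies in the normalizer of some Cartan subgroup. Indeed, the subgroups $A_4$ and $S_4$ of $\mathrm{PGL}_2(\F_7)$ lie in $\mathrm{PSL}_2(\F_7)$, so they are excluded by the determinant. In either situation, Proposition~\ref{prop:away} gives $t\in\calU(L)$ with $j(E)=j_\bullet(t)$.

Since $j(E)\notin\Q$, Theorem~\ref{thm:1} shows that $L=\Q(\sqrt{-3})$ and $t^2-3t+3=0$. So $t\equiv-1$ at one prime above $7$, and $t\equiv4$ at the other. Proposition~\ref{prop:at7} provides $\tau_1\in\bar G\setminus C$, a non-scalar $\tau_2\in\bar G\cap C$ of nonzero trace, and elements $A_i\in V\cap(\tau_i+\F_7I)$.

The space $W$ contains $A-gAg^{-1}$ for all $A\in V$ and $g\in\bar G$. The element $A_2-\tau_1A_2\tau_1^{-1}$ spans $\mfc\cap\mathfrak{sl}_2$. Next, write $\tau_2\tau_1\tau_2^{-1}=z\tau_1$. Here $z\in C$ is the quotient of $\tau_2$ by its conjugate, so it has determinant $1$ and is not $\pm I$. Therefore the elements
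\[
A_1-\tau_2^nA_1\tau_2^{-n}=(1-z^n)\tau_1\qquad(n=1,2)
\]
span $\mfc\tau_1=\mfc^\perp$. So $W=\mathfrak{sl}_2$, a contradiction.

This case applies to the curve $E'$ of the theorem, whose mod-$7$ image is diagonal. So we may now assume that $E$ has no cyclic $49$-isogeny.

\emph{Case 2: $\bar G$ is upper triangular, of order divisible by $7$.} We follow \cite[Section 2]{GRSS}. Let $S\supseteq\Gamma$ be the group of matrices $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\GL_2(\Z_7)$ that are upper unipotent modulo $7$. Its Frattini quotient is $\F_7^3$, with coordinates $b$, $c/7$ and $(\det-1)/7$. After conjugating by an element of $S$, we have $G=T\ltimes(G\cap S)$ with $T$ a finite diagonal group. It acts on the three coordinates by the characters $\phi$, $\phi^{-1}$ and $1$, where $\phi=a/d$. We have $\phi\ne1$, since $\det T$ contains a non-square.

Suppose that $G\not\supseteq\Gamma$. Then some nonzero linear form, which we may take to be a $T$-eigenvector, vanishes on $G\cap S$. It is not a multiple of $b$, because $7\mid\#\bar G$. It is not a multiple of $c/7$, because there is no cyclic $49$-isogeny. It is not a multiple of the third coordinate, because the determinant is surjective. So $\phi^2=1$, and $c/7$ is proportional to $b$ on $G\cap S$.

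It follows that $\bar G\subseteq H_{\bor}$, and that $V$ consists of upper triangular matrices. Proposition~\ref{prop:away} gives $t\in\calU(L)$ with $j(E)=j_{\bor}(t)$. The function $j_{\bor}$ vanishes at the roots of $t^2-3t+3$. So $j(E)\in\Q$ by Theorem~\ref{thm:1}, a contradiction.
\end{proof}

\subsection{Fields unramified at $7$}

\begin{proof}[Proof of Theorem~\ref{thm:2}(2)]
By Corollary~\ref{cor:sharp} and Theorem~\ref{thm:1}(2), an $L$-point of $X_\bullet^\sharp(49)$ lies above some $t\in\{-1,4/3,5/2\}$. Suppose that $j_\bullet(t)\ne0$. Then $j_\bullet(t)$ is the $j$-invariant of a non-CM curve $E/\Q$ \cite[Table 1]{AZB}. The point gives a basis of $E[49]$ in which $\Gal_L$ maps into $G^\sharp$, and in which $\Gal_\Q$ maps into $H_\bullet$ modulo $7$.

By Proposition~\ref{prop:at7}(2), some element of an inertia group at $7$ acts by a matrix $g$ whose reduction $\tau$ is not in $C$. All $\Gal_\Q$-conjugates of this element lie in $\Gal_L$, because $7$ is unramified in $L$. Let $A\in\mfc$ be non-scalar. By \eqref{eq:overQ}, the matrix $I+7A$ is in the image of $\Gal_\Q$. Hence $G^\sharp$ contains
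\[
(I+7A)\,g\,(I+7A)^{-1}g^{-1}=I+7(A-\tau A\tau^{-1}).
\]
But $A-\tau A\tau^{-1}$ is a non-scalar element of $\mfc$, and $V(G^\sharp)\cap\mfc=\F_7I$. This is a contradiction.
\end{proof}

\section{Origin of the ideas}

The passage from level $49$ to a superelliptic equation is due to Furio and Lombardo \cite{FL}, and in the Borel case to Greenberg, Rubin, Silverberg and Stoll \cite{GRSS}. Proposition~\ref{prop:away} is a uniform version of these reductions. Proposition~\ref{prop:at7} extends \cite[Lemma 2.11]{FL} to the split case and to unramified extensions of $\Q_7$; a much finer study over $\Q_p$ is in \cite{BFL}. The Kummer descent, the homomorphism $\kappa$ and the map from the Klein quartic are those of Arango-Pi\~neros and Zureick-Brown \cite{AZB}.

Regularity conditions like (I) were used for Fermat's equation over quadratic fields by Hao and Parry \cite{HP}. The proof of Proposition~\ref{prop:K2} resembles Mazur's use of Herbrand's theorem in \cite[III.5]{Maz2}. Descent by $1-\zeta$ on Fermat quotients goes back to Faddeev \cite{Fad}, and McCallum \cite{McC2} combined it with Chabauty's method at the bad prime. Chabauty's method for quadratic points is developed in \cite{Sik}. The proof of Proposition~\ref{prop:scope}(2) adapts an argument of Hartung \cite{Har}; see \cite{Bye} for related indivisibility results.

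The main new ingredient is Section~\ref{sec:hyp}. The hyperelliptic quotients are mentioned in \cite[Remark 4.2]{AZB} but not used there. They are defined only over $K$, so the single equation \eqref{eq:det} over $K_7$ yields two independent equations over $\Q_7$. That is enough to determine a quadratic point.

\end{document}
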